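\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\cs}{\mathcal{C}(\mathbf{L})}
\newcommand{\fl}{\mathcal{F}(\mathbf{L})}
\DeclareMathOperator{\Fg}{Fg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short route to the Conrad Program]{Left and Right Cosets: A Short Route to the Conrad Program for Residuated Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residuated lattices, convex subalgebras, polars, semilinearity}
\subjclass[2020]{Primary: 06F05; Secondary: 06F15, 06D35, 03G10}

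\begin{document}

\begin{abstract}
Botur, K\"uhr, Liu and Tsinakis proved that the convex subalgebras of an $\ut$-cyclic residuated lattice form a distributive algebraic lattice whose compact elements are a sublattice. They also proved that, under prelinearity, semilinearity is equivalent to normality of the polars, and to normality of the minimal primes. We give short, self-contained proofs of both theorems, including the equational description of semilinearity for arbitrary residuated lattices. A single computation with left and right cosets produces both the convex subalgebras and the congruences. No description of generated subalgebras and no iterated conjugates are needed, and Zorn's Lemma is used once.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the structure of a lattice-ordered group ($\ell$-group) is visible in its convex $\ell$-subgroups. These form a distributive lattice, and the group is a subdirect product of chains exactly when its polars, or its minimal primes, are normal \cite{AF88}. Results of this kind were obtained for integral residuated lattices in \cite{vA02} and for pseudo-BL-algebras in \cite{Kuh03}. Botur, K\"uhr, Liu and Tsinakis \cite{BKLT} extended them to all $\ut$-cyclic residuated lattices. The core of their article is the semilinearity theorem \cite[Theorem~5.6]{BKLT}, together with the distributivity theorem \cite[Theorem~3.8]{BKLT} on which it rests. Our purpose is to prove both more simply.

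The argument in \cite{BKLT} begins with an element-wise description of generated convex subalgebras, which is also the starting point of later work such as \cite{CT20}. It reaches minimal primes through three lemmas on meet-irreducible elements of algebraic lattices. From \cite{BT03,JT02} it imports the correspondence between congruences and normal convex subalgebras, and the generation of the latter by iterated conjugates. Semilinearity is then derived twice: through subdirectly irreducible algebras in general, and through minimal primes in the $\ut$-cyclic case.

We use none of these results. Our starting point is that a filter of the negative cone has left cosets and right cosets, and that every basic operation sends a pair of elements that is equivalent on both sides to a pair that is equivalent on at least one. If the filter is normal, all left and right cosets agree, and we obtain a congruence. If the algebra is $\ut$-cyclic, the two cosets of $\ut$ agree, and we obtain a convex subalgebra. The rest of the work takes place in the negative cone, where $\ut$-cyclicity plays no part. One cycle of implications therefore serves for both halves of the semilinearity theorem.

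The contribution is this double use of one lemma and the economy it allows; the individual tools have precedents. The passage to the negative cone and the inequalities of Lemma~\ref{cosets} belong to the congruence theory of \cite{BT03}. One-sided congruences appear in \cite[Theorem~3.9]{BKLT} and in \cite{Pre23}, and Corollary~\ref{transfer} is a form of \cite[Proposition~3.5]{BKLT}. Lemma~\ref{meet} is the ``proof by cases'' argument of algebraic logic \cite{CN13}, written with the coannihilators used, for example, in \cite{RK19}. The maximal ideal argument of Lemma~\ref{minimal} is classical for $\ell$-groups. It occurs in \cite[Lemma~4.13]{BKLT}, but is not used there to prove semilinearity. The passage from polars to minimal primes to chains follows the pattern of \cite{AF88,vA02,Kuh03,BKLT}.

Section~\ref{basic} fixes the terminology. Section~\ref{convex} contains the coset lemma and the distributivity theorem (Theorem~\ref{distributive}). Section~\ref{primes} supplies the one lemma on minimal primes that we need, and Section~\ref{semi} proves the semilinearity theorem (Theorem~\ref{semilinear}). The last two sections are supplements. Section~\ref{gmv} shortens the deduction of \cite[Theorem~7.2]{BKLT} from the structure theorem for GMV-algebras, and Section~\ref{concluding} shows that distributivity holds without $\ut$-cyclicity.

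\section{Basic notions}\label{basic}

Throughout, $\m L=(L,\cdot,\ld,/,\jn,\mt,\ut)$ is a \emph{residuated lattice}: a lattice and a monoid with identity $\ut$, in which
\[
xy\le z\iff y\le x\ld z\iff x\le z/y .
\]
Thus multiplication preserves order and binary joins, $x(x\ld z)\le z$, and $(z/y)y\le z$. Reversing the multiplication interchanges the residuals and turns each statement into its \emph{mirror image}. We call $\m L$ \emph{$\ut$-cyclic} if $x\ld\ut=\ut/x$ for all $x$, that is, if $xy\le\ut$ is equivalent to $yx\le\ut$. This is assumed only where stated.

For $X\subseteq L$, let $X^-=\{x\in X\colon x\le\ut\}$. The \emph{absolute value} and the \emph{conjugates} of $x\in L$ are
\[
|x|=x\mt(\ut/x)\mt\ut,\qquad
\lambda_u(x)=(u\ld xu)\mt\ut,\qquad
\rho_u(x)=(ux/u)\mt\ut ,
\]
where $u\in L$. If $x\le \ut$, then $|x|=\lambda_\ut(x)=\rho_\ut(x)=x$. A subset of $L$ is \emph{normal} if it is closed under $\lambda_u$ and $\rho_u$ for all $u\in L$. Unions and intersections of normal sets are normal.

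We write $\cs$ for the lattice of order-convex subalgebras of $\m L$. A \emph{filter} is a submonoid of $L^-$ that is upward closed in $L^-$; in \cite{vA02,BKLT} this is called a prefilter of the negative cone. Filters are closed under meets, since $hk\le h\mt k$ for $h,k\le\ut$. We write $\fl$ for the lattice of filters and $\Fg(S)$ for the least filter containing $S\subseteq L^-$. A filter or convex subalgebra is \emph{principal} if it is generated by one element.

\section{Convex subalgebras}\label{convex}

In this section we obtain congruences and convex subalgebras from filters, and then study the lattice of filters. A filter $F$ defines two preorders on $L$, both containing $\le$:
\begin{align*}
x\preceq_l y&\iff hx\le y\text{ for some }h\in F,\\
x\preceq_r y&\iff xh\le y\text{ for some }h\in F.
\end{align*}
Let $\equiv_l$ and $\equiv_r$ be the associated equivalence relations. Their classes are the \emph{cosets} of $F$. Cosets are convex, because the preorders contain $\le$.

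\begin{lemma}\label{cosets}
Suppose that $x\equiv_l y$ and $x\equiv_r y$. Let $z\in L$, and let $*$ be any of the five binary operations of $\m L$. Then each of the pairs $(x*z,\,y*z)$ and $(z*x,\,z*y)$ belongs to $\equiv_l$ or to $\equiv_r$.
\end{lemma}

\begin{proof}
If $h\in F$ and $xh\le y$, then
\begin{gather*}
(x\mt z)h\le y\mt z,\qquad (x\jn z)h\le y\jn z,\\
(zx)h\le zy,\qquad (z\ld x)h\le z\ld y,\qquad h(y\ld z)\le x\ld z .
\end{gather*}
The first two use $zh\le z$. The last two follow from $z(z\ld x)h\le xh\le y$ and $xh(y\ld z)\le y(y\ld z)\le z$. The roles of $x$ and $y$ can be exchanged, so these five cases are settled. The mirror image of the second line settles the remaining three.
\end{proof}

\begin{corollary}\label{congruence}
If $F$ is a normal filter, then $\equiv_l$ and $\equiv_r$ are one and the same congruence $\Theta_F$ of $\m L$.
\end{corollary}

\begin{proof}
Since $x\lambda_x(h)\le hx$ and $\rho_x(h)x\le xh$, the two preorders coincide. Now apply Lemma~\ref{cosets}.
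\end{proof}

\begin{corollary}\label{transfer}
If $\m L$ is $\ut$-cyclic, then $H\mapsto H^-$ is an isomorphism from $\cs$ onto $\fl$, with inverse $F\mapsto\widehat F=\{x\in L\colon |x|\in F\}$. Moreover, $H$ is normal iff $H^-$ is normal.
\end{corollary}

\begin{proof}
For $h\in F$, the inequality $h\le|x|$ says that $h\le x$ and $hx\le\ut$. Hence $\widehat F$ is the $\equiv_l$-class of $\ut$. By $\ut$-cyclicity it is also the $\equiv_r$-class of $\ut$. For $x,y\in\widehat F$, Lemma~\ref{cosets} links $\ut=\ut*\ut$ to $x*\ut$, and $x*\ut$ to $x*y$, each time by one of the two relations. Thus $x*y\in\widehat F$. So $\widehat F$ is a convex subalgebra, and its negative part is $F$.

Conversely, let $H\in\cs$. Then $H^-$ is a filter, and $x\in H$ iff $|x|\in H^-$, because $|x|\le x\le|x|\ld\ut$. The two maps are therefore mutually inverse, and both preserve inclusion. The last claim follows from $\lambda_u(|x|)\le\lambda_u(x)\le\ut$ and $\rho_u(|x|)\le\rho_u(x)\le\ut$.
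\end{proof}

For a filter $F$ and a set $S\subseteq L^-$, put
\[
(F:S)=\{x\in L^-\colon x\jn s\in F\text{ for all }s\in S\}.
\]

\begin{lemma}\label{meet}
Each $(F:S)$ is a filter. Consequently, for all $S,T\subseteq L^-$,
\begin{equation}\label{cases}
\Fg(S)\cap\Fg(T)=\Fg\{s\jn t\colon s\in S,\ t\in T\}.
\end{equation}
\end{lemma}

\begin{proof}
The set $(F:S)$ contains $\ut$ and is upward closed in $L^-$. It is closed under products because $(x\jn s)(y\jn s)=xy\jn xs\jn sy\jn s^2\le xy\jn s$.

Let $F$ be the right side of \eqref{cases}, which is clearly contained in the left. The filter $(F:T)$ contains $S$, hence $\Fg(S)$. This means that the filter $(F:\Fg(S))$ contains $T$, hence $\Fg(T)$. So every $x\in\Fg(S)\cap\Fg(T)$ satisfies $x=x\jn x\in F$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.8]{BKLT}}]\label{distributive}
For every $\ut$-cyclic residuated lattice $\m L$, the lattice $\cs$ is algebraic and distributive. Its compact elements are the principal convex subalgebras, and they form a sublattice.
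\end{theorem}

\begin{proof}
By Corollary~\ref{transfer} we may work in $\fl$, where the convex subalgebra generated by $x$ becomes $\Fg(|x|)$. Intersections and directed unions of filters are filters. Hence $\fl$ is algebraic, and its compact elements are the finitely generated filters. For $a,b\in L^-$, the inequalities $ab\le a,b$ and formula \eqref{cases} give
\[
\Fg(a)\jn\Fg(b)=\Fg(ab),\qquad \Fg(a)\cap\Fg(b)=\Fg(a\jn b).
\]
So the compact filters are the principal ones, and they form a sublattice. Finally, \eqref{cases} with $S=F$ and $T=F_1\cup F_2$ shows that $F\cap(F_1\jn F_2)$ is generated by elements of $F\cap F_1$ and $F\cap F_2$. This is distributivity.
\end{proof}

\section{Polars and minimal primes}\label{primes}

We next express polars and primes in terms of filters. The \emph{polar} of $X\subseteq L$ is
\[
X^\perp=\{y\in L\colon |y|\jn|x|=\ut\text{ for all }x\in X\},
\]
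and it is \emph{principal} if $X$ is a singleton. For $a\in L^-$, let $a^\circ$ be the filter
\[
a^\circ=(\{\ut\}:\{a\})=\{x\in L^-\colon x\jn a=\ut\}.
\]
When $\m L$ is $\ut$-cyclic, Corollary~\ref{transfer} matches $X^\perp$ with $\bigcap_{x\in X}|x|^\circ$. By \eqref{cases}, the polar of a convex subalgebra is then its pseudocomplement in $\cs$.

A proper member $P$ of $\cs$, or of $\fl$, is \emph{prime} if $X\cap Y\subseteq P$ implies $X\subseteq P$ or $Y\subseteq P$ in that lattice.\footnote{Counting $L$ itself as prime would not affect Theorem~\ref{semilinear}, since $L$ is normal.} Corollary~\ref{transfer} matches minimal primes with minimal primes. By \eqref{cases}, a proper filter $P$ is prime iff, for $a,b\in L^-$, $a\jn b\in P$ implies $a\in P$ or $b\in P$. Equivalently, $L^-\setminus P$ is an ideal of the lattice $L^-$.

\begin{lemma}\label{minimal}
In any residuated lattice:
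\begin{enumerate}
\item[\rm(1)] every $c<\ut$ lies outside some minimal prime filter;
\item[\rm(2)] every minimal prime filter is a union of filters of the form $a^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be an ideal of the lattice $L^-$ that omits $\ut$. By Zorn's Lemma, extend it to an ideal $I$ that is maximal among those omitting $\ut$, and put $P=L^-\setminus I$. By maximality, an element $x\in L^-$ lies outside $I$ iff $x\jn a=\ut$ for some $a\in I$. That is,
\[
P=\bigcup_{a\in I}a^\circ .
\]
The union is directed, since $a^\circ\cup b^\circ\subseteq(a\jn b)^\circ$. So $P$ is a filter, and it is prime because $I$ is an ideal. A prime filter contained in $P$ omits every $a\in I$, hence contains every $a^\circ$ with $a\in I$, and so equals $P$. Thus $P$ is a minimal prime.

For (1), take $J=\{x\colon x\le c\}$. For (2), given a minimal prime $Q$, take $J=L^-\setminus Q$. Then $P\subseteq Q$, whence $P=Q$.
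\end{proof}

\section{Semilinearity}\label{semi}

A residuated lattice is \emph{semilinear} if it is a subdirect product of totally ordered ones. We call it \emph{prelinear} if it satisfies at least one of the laws
\begin{gather}
((x\ld y)\mt\ut)\jn((y\ld x)\mt\ut)\approx\ut,\tag{LP}\label{LP}\\
((y/x)\mt\ut)\jn((x/y)\mt\ut)\approx\ut.\tag{RP}\label{RP}
\end{gather}
We also need the following two identities and quasi-identity from \cite{BT03,JT02}:
\begin{gather}
\lambda_u((x\jn y)\ld x)\jn\rho_v((x\jn y)\ld y)\approx\ut,\label{left}\\
\lambda_u(x/(x\jn y))\jn\rho_v(y/(x\jn y))\approx\ut,\label{right}\\
x\jn y\approx\ut\ \Longrightarrow\ \lambda_u(x)\jn\rho_v(y)\approx\ut.\label{quasi}
\end{gather}
Up to the names of the variables, \eqref{right} is the mirror image of \eqref{left}. We state the main theorem for a single algebra, and pass to varieties afterwards. The equivalence of its first three conditions goes back to \cite{BT03,JT02}.

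\begin{theorem}[{\cite[Theorem~5.6]{BKLT}}]\label{semilinear}
The following conditions on a residuated lattice $\m L$ are equivalent:
\begin{enumerate}
\item[\rm(1)] $\m L$ is semilinear.
\item[\rm(2)] $\m L$ satisfies one (equivalently, both) of \eqref{left} and \eqref{right}.
\item[\rm(3)] $\m L$ is prelinear and satisfies \eqref{quasi}.
\item[\rm(4$^-$)] $\m L$ is prelinear and $a^\circ$ is normal for every $a\in L^-$.
\item[\rm(5$^-$)] $\m L$ is prelinear and its minimal prime filters are normal.
\end{enumerate}
If $\m L$ is $\ut$-cyclic, they are also equivalent to each of the following:
\begin{enumerate}
\item[\rm(4)] $\m L$ is prelinear and its polars (equivalently, its principal polars) are normal.
\item[\rm(5)] $\m L$ is prelinear and its minimal prime convex subalgebras are normal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2): In a chain, one of $(x\jn y)\ld x$ and $(x\jn y)\ld y$ is at least $\ut$, so all its conjugates equal $\ut$. Hence \eqref{left} and its mirror image hold in chains and in their subdirect products.

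(2) implies (3): By symmetry, assume \eqref{left}. When $x\jn y=\ut$, it reads $\lambda_u(x)\jn\rho_v(y)=\ut$. When $u=v=\ut$, it is \eqref{LP}, because $((x\jn y)\ld x)\mt\ut=(x\ld x)\mt(y\ld x)\mt\ut=(y\ld x)\mt\ut$.

(3) implies (4$^-$): Let $x\in a^\circ$. As $a=\rho_\ut(a)=\lambda_\ut(a)$, applying \eqref{quasi} to the pairs $(x,a)$ and $(a,x)$ gives $\lambda_u(x)\jn a=\ut=a\jn\rho_u(x)$.

(4$^-$) implies (5$^-$): This follows from Lemma~\ref{minimal}(2).

(5$^-$) implies (1): By symmetry, assume \eqref{LP}. Each minimal prime filter $P$ gives a congruence $\Theta_P$, by Corollary~\ref{congruence}. For $x,y\in L$, the prime $P$ contains one of the two joinands in \eqref{LP}, say $h=(x\ld y)\mt\ut$. Then $xh\le x\mt y\le x$, so $\Theta_P$ identifies $x$ with $x\mt y$. Thus $\m L/\Theta_P$ is a chain.

If $x\not\le y$, then $c=(x\ld y)\mt\ut<\ut$, and Lemma~\ref{minimal}(1) gives a minimal prime $P$ omitting $c$. No $h\in P$ satisfies $xh\le y$, since this would force $h\le c$. Hence the congruences $\Theta_P$ separate points, and $\m L$ is a subdirect product of the chains $\m L/\Theta_P$.

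Finally, let $\m L$ be $\ut$-cyclic. Corollary~\ref{transfer} turns (5$^-$) into (5), and (4$^-$) into (4) for principal polars. Every polar is an intersection of principal ones, so the two forms of (4) agree.
\end{proof}

The formulation for varieties in \cite{BKLT} follows at once. A variety generated by chains satisfies \eqref{left}, so all its members are semilinear. Conversely, if all its members are semilinear, it is generated by their totally ordered quotients. It remains to apply the theorem to each member, noting that (1) yields both identities in (2), and hence both prelinearity laws.

\section{GMV-algebras}\label{gmv}

A \emph{GMV-algebra} is a residuated lattice in which $x\le y$ implies $x/(y\ld x)=y=(x/y)\ld x$. In this section only, we quote a structure theorem, namely the one of Galatos and Tsinakis \cite{GT05} that is also the basis of \cite[Section~7]{BKLT}:

\begin{quote}
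Every GMV-algebra is isomorphic to a product $\m G\times\m M$, where $\m G$ is an $\ell$-group and $\m M$ is obtained as follows. There are an $\ell$-group $\m K$ and a closure operator $\gamma$ on $K^-$ with $\gamma(x)\gamma(y)\le\gamma(xy)$, whose image $M$ is upward closed in $K^-$ and generates $K^-$ as a monoid. The algebra $\m M$ has the inherited order and the product $x\circ y=\gamma(xy)$.
\end{quote}

Note that $\gamma(xy)=\gamma(x)\circ\gamma(y)$. To deal with normality, the proof in \cite{BKLT} appeals in addition to a categorical equivalence. Inequality \eqref{conjugate} below replaces it.

\begin{theorem}[{\cite[Theorem~7.2]{BKLT}}]
For every GMV-algebra $\m L$ there is an isomorphism from $\cs$ onto the lattice of convex $\ell$-subgroups of an $\ell$-group, under which the normal members correspond.
\end{theorem}

\begin{proof}
We compare the $\ut$-cyclic algebras $\m G\times\m M$ and $\m G\times\m K$ by means of Corollary~\ref{transfer}. Since $(a,b)=(a,\ut)(\ut,b)$, a filter of a product is a product of filters, and it is normal iff both factors are. So it suffices to compare the filters $X$ of $\m M$ with the filters $F$ of $\m K$.

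The maps $X\mapsto\gamma^{-1}(X)$ and $F\mapsto F\cap M$ send filters to filters and preserve inclusion, and $\gamma^{-1}(X)\cap M=X$. Each element of $F$ is a product of elements of $M$ lying above it, so $F\cap M$ generates $F$ as a monoid. Hence $F\mapsto F\cap M$ is injective, and the maps are mutually inverse.

Let $X=F\cap M$, $x\in X$ and $u\in M$. If $F$ is normal, then $k=\gamma(u^{-1}xu)$ lies in $X$ and $u\circ k=x\circ u$. So $k\le\lambda_u(x)$ in $\m M$, and together with the mirror image this shows that $X$ is normal.

Conversely, let $X$ be normal. The element $v=x^{-1}u\mt\ut$ lies above $u$, hence in $M$. Let $k=\lambda_v(x)\in X$, computed in $\m M$. As $xv=u\mt x$, we have $vk\le v\circ k\le x\circ v\le u$. Therefore
\begin{equation}\label{conjugate}
u^{-1}xu\ \ge\ u^{-1}xvk\ =\ (\ut\mt u^{-1}x)k\ \ge\ xk\in F .
\end{equation}
Since $X$ generates $F$, we get $u^{-1}Fu\subseteq F$, and by symmetry $uFu^{-1}\subseteq F$. The set $M$ generates the group $K$, so $F$ is normal.
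\end{proof}

\section{Concluding remarks}\label{concluding}

The coset argument shows exactly where $\ut$-cyclicity is used, and it yields a little more: \emph{$\cs$ is distributive for every residuated lattice $\m L$.}

To see this, call a filter \emph{cyclic} if $x\preceq_l\ut$ is equivalent to $x\preceq_r\ut$ for all $x\in L$. The proof of Corollary~\ref{transfer} used $\ut$-cyclicity only to know that $F$ has this property. Conversely, $H^-$ is cyclic for every $H\in\cs$. Indeed, if $h\in H^-$ and $hx\le\ut$, then $k=((h\ld\ut)\ld\ut)\mt\ut$ lies in $H^-$ and satisfies $xk\le\ut$; the other direction is the mirror image. So $H\mapsto H^-$ is an order isomorphism from $\cs$ onto the set of cyclic filters, and it preserves intersections.

Now let $F_1$ and $F_2$ be cyclic. Every element of their join in $\fl$ lies above a product $h_1\cdots h_n$ with all $h_i\in F_1\cup F_2$. If $h_1\cdots h_nx\le\ut$, then $h_2\cdots h_nxk_1\le\ut$ for some $k_1\in F_1\cup F_2$. After $n$ such steps we reach $xk_1\cdots k_n\le\ut$. Together with the mirror image, this shows that $F_1\jn F_2$ is cyclic. Hence $\cs$ is isomorphic to a sublattice of $\fl$, whose distributivity was derived from \eqref{cases} with no assumption on $\m L$.

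\end{document}
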